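\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{trace}}

\begin{document}
\title{A short proof of consistency for the level-set \\ mean curvature flow with a prescribed boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bian, Giga and Mitake defined a level-set mean curvature flow with a prescribed boundary through an obstacle problem. They proved that in a strictly mean-convex domain it coincides with the Dirichlet flow of Sternberg and Ziemer. We give a short proof of this theorem which needs no theory of obstacle problems. Away from the prescribed boundary, the characteristic function of the complement of the flow is an ordinary supersolution, so the classical comparison principle and an explicit barrier suffice. The same observation gives consistency with classical solutions that have a tubular neighborhood of uniform width.
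\end{abstract}

\section{Introduction} \label{S1}

The level-set method of \cite{CGG} and \cite{ES} continues a mean curvature flow past its singularities. It represents the moving hypersurface in $\R^n$ ($n\geq2$) as the zero set of a viscosity solution of
\begin{equation} \label{Elev}
 u_t-|\nabla u|\operatorname{div}\left(\frac{\nabla u}{|\nabla u|}\right)=0 .
\end{equation}
This paper concerns two ways of forcing that zero set to keep a fixed boundary $\Sigma$.

The first is due to Sternberg and Ziemer \cite{SZ}. Let $U$ be a bounded $C^2$ domain which is strictly mean-convex, that is, $\partial U$ has positive inward mean curvature. For $v_0\in C(\overline U)$ and $0<T\leq\infty$, they construct the unique $v\in C(\overline U\times[0,T))$ such that
\begin{equation} \label{ED}
 \left\{
 \begin{aligned}
 &v \text{ is a viscosity solution of \eqref{Elev} in } U\times(0,T),\\
 &v(x,t)=v_0(x) \quad\text{if } t=0 \text{ or } x\in\partial U.
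 \end{aligned}
 \right.
\end{equation}
The prescribed boundary is the zero set of $v_0$ on $\partial U$.

The second is due to Bian, Giga and Mitake \cite{BGM} and builds on the work of Mercier \cite{M}. It requires no domain. One takes a function $\psi\geq0$ whose zero set at each time is $\Sigma$, and solves \eqref{Elev} in $\R^n$ with upper obstacle $\psi$ and nonnegative initial data vanishing exactly on $\Gamma_0$. The zero set $\Gamma_t$ of the solution is the \emph{level-set flow with obstacle $\Sigma$} starting from $\Gamma_0$; see Subsection \ref{SS21}. Our purpose is to give a simpler proof of the following result, which is \cite[Theorem 1.1]{BGM}.

\begin{thm} \label{TD}
Let $\Sigma\subset\Gamma_0$ be compact subsets of $\R^n$. Let $U$ be a strictly mean-convex bounded $C^2$ domain with $\Sigma\subset\partial U$ and $\Gamma_0\setminus\Sigma\subset U$. Let $v$ solve \eqref{ED}, where $v_0=\dist(\cdot,\Gamma_0)$ or, more generally, $v_0\in C(\overline U)$ is any nonnegative function with zero set $\Gamma_0$. Then the level-set flow with obstacle $\Sigma$ starting from $\Gamma_0$ satisfies
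\[
 \Gamma_t=\Gamma_t^U:=\{x\in\overline U\mid v(x,t)=0\}\quad\text{for}\quad 0\leq t<T.
\]
Consequently, $\Gamma_t^U$ does not depend on $U$.
\end{thm}

Let us describe what is simplified. The only earlier proof we know is that of \cite{BGM}. It first confines $\Gamma_t$ to $U\cup\Sigma$, by deforming $U$ chart by chart and using the distance function of the deformed domain. It then builds a time-dependent obstacle out of $v$, extends it to $\R^n$ and solves a second obstacle problem, whose zero set is known to be independent of the obstacle function. Finally it compares that solution with $v$, before and after a renormalization of its values. These steps rest on Propositions 2.2 and 2.8 and Lemmas 3.3--3.7 of \cite{BGM}.

We keep their plan of confining the flow first and comparing afterwards, but we use none of those results. Let $u$ be any function defining $\Gamma_t$. The obstacle may be active on a large set, but it is never active near a zero of $u$ outside $\Sigma$. This is enough to make the characteristic function of $\{u>0\}$ a supersolution of \eqref{Elev} outside $\Sigma$, \emph{with no obstacle}. The ordinary comparison principle then gives a maximum principle on zero sets (Lemma \ref{Lmax}). The two inclusions in Theorem \ref{TD} are this one lemma applied to the pairs $(u,v)$ and $(v,u)$, with no second obstacle and no renormalization. The confinement is again the same lemma, and the deformation of $U$ reduces to adding one bump to a defining function.

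The use of characteristic functions as discontinuous solutions is classical in the absence of obstacles; see Barles, Soner and Souganidis \cite{BSS} and \cite[Chapter 5]{G}. Lemma \ref{Lmax} is a localized version of that idea. It is also closely related to the avoidance principle for set-theoretic subsolutions, introduced by Ilmanen \cite{I} and developed for flows with boundary by White \cite{W}; see also \cite{HW}. We prove the lemma directly.

The lemma also yields consistency with classical solutions of $V=H$, where $V$ is the normal velocity and $H$ is the sum of the principal curvatures. We write $\mathcal H^k$ for the Hausdorff measure.

\begin{thm} \label{TS}
Let $\Sigma$ be a compact set with $\mathcal H^{n-1}(\Sigma)=0$, and let $0<\tau<T$. Let $\{M_t\}_{0\leq t\leq\tau}$ be nonempty compact sets containing $\Sigma$, continuous in $t$ for the Hausdorff distance. Assume that $\{M_t\setminus\Sigma\}_{0<t<\tau}$ is a $C^{2,1}$ evolving hypersurface without boundary satisfying $V=H$. Assume also that there is $r>0$, independent of $t$, such that
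\begin{equation} \label{ER}
 \text{each $x$ with $\dist(x,M_t)<r$ has a unique nearest point in $M_t$.}
\end{equation}
Then the level-set flow with obstacle $\Sigma$ starting from $M_0$ satisfies $\Gamma_t=M_t$ for $0\leq t\leq\tau$.
\end{thm}

This corresponds to \cite[Theorem 1.2]{BGM}, with two differences. There $\Sigma$ is a $C^2$ submanifold of codimension at least two, while we need no regularity of $\Sigma$. On the other hand, \eqref{ER} is not listed in that statement, although its proof works in a tubular neighborhood of fixed width with bounded curvatures. Some such hypothesis is necessary, since the conclusion can fail if $M_t$ has corners on $\Sigma$ (Example \ref{Etri}).

Section \ref{S2} contains the definitions and the maximum principle. We prove Theorem \ref{TD} in Section \ref{S3}. Section \ref{S4}, which is not needed for that proof, treats Theorem \ref{TS}. Section \ref{S5} is a remark on higher codimension.

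\section{Basic properties of zero sets} \label{S2}

\subsection{Solutions with and without an obstacle} \label{SS21}

Equation \eqref{Elev} reads $u_t+F(\nabla u,\nabla^2u)=0$, where
\[
 F(p,X)=-\tr X+\frac{p\cdot Xp}{|p|^2}\quad\text{for}\quad p\neq0.
\]
The semicontinuous envelopes $F_*$ and $F^*$ equal $F$ for $p\neq0$. At $p=0$ the last term is replaced by the smallest and the largest eigenvalue of $X$, respectively. Both are positively homogeneous of degree one in $(p,X)$.

An upper semicontinuous function $w$ is a \emph{subsolution} in an open subset of $\R^n\times\R$ if
\[
 L[\varphi]:=\varphi_t+F_*(\nabla\varphi,\nabla^2\varphi)\leq0
\]
at every local maximum of $w-\varphi$ with $\varphi\in C^2$. A lower semicontinuous function $h$ is a \emph{supersolution} if $\varphi_t+F^*(\nabla\varphi,\nabla^2\varphi)\geq0$ at every local minimum of $h-\varphi$. These two words always refer to \eqref{Elev} without obstacle. For a $C^2$ function it is enough to check the inequality pointwise on the function itself.

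If $f\in C^2$ and $\theta\in C^2(\R)$ is nondecreasing, then
\begin{equation} \label{Echain}
 L[\theta\circ f]=\theta'(f)\,L[f].
\end{equation}
Indeed, the term $\theta''\,\nabla f\otimes\nabla f$ of the Hessian does not contribute where $\theta'>0$, and $\theta''=0$ where $\theta'=0$. For $c>0$, we denote by $\theta_c$ such a function which is zero on $(-\infty,0]$, positive on $(0,\infty)$ and constant on $[c,\infty)$.

Let $\Sigma\subset\Gamma_0$ be compact. By \cite[Definitions 2.1 and 2.9]{BGM}, the level-set flow with obstacle $\Sigma$ is $\Gamma_t=\{x\mid u(x,t)=0\}$, where $u$ and $\psi$ are continuous on $\R^n\times[0,T)$ and
\begin{itemize}
\item $0\leq u\leq\psi$, and the zero set of $\psi(\cdot,t)$ is $\Sigma$ for each $t$;
\item $u$ is a subsolution in $\R^n\times(0,T)$, and a supersolution in the open subset where $u<\psi$.
\end{itemize}
(The definition also imposes boundedness and uniform continuity conditions, which we do not use.) We fix any such $u$. Clearly $\Sigma\subset\Gamma_t$, and
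\begin{equation} \label{Efree}
 \text{$u$ is a supersolution near each of its zeros in $(\R^n\setminus\Sigma)\times(0,T)$,}
\end{equation}
because $u=0<\psi$ at such a point. The function $\psi$ will not appear again.

For an open set $D\subset\R^n$ and a bounded interval $(a,b)$, the parabolic boundary of $Q=D\times(a,b)$ is $\partial_pQ=(\overline D\times\{a\})\cup(\partial D\times[a,b])$. The only result quoted in the proof of Theorem \ref{TD} is the classical comparison principle.

\begin{prop}[{\cite[Theorem 4.1]{CGG}, \cite[Chapter 3]{G}}] \label{Pcom}
Let $D$ be bounded. Let $w$ and $h$ be bounded functions on $\overline Q$, upper and lower semicontinuous respectively. If $w$ is a subsolution in $Q$, $h$ is a supersolution in $Q$, and $w\leq h$ on $\partial_pQ$, then $w\leq h$ in $Q$.
\end{prop}

\subsection{A maximum principle on zero sets} \label{SS22}

\begin{lemma} \label{Lmax}
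Let $Q=D\times(a,b)$ with $D\subset\R^n$ open. Let $(h,w)$ be a pair of continuous functions on $\overline Q$ with $h\geq0$, and set $Z=\{h=0\}$. Assume that $h$ is a supersolution near each point of $Z\cap Q$, that $w$ is a subsolution in $Q$, and that $Z\cap\{w>0\}$ is bounded. If $w\leq0$ on $Z\cap\partial_pQ$, then $w\leq0$ on $Z\cap Q$.
\end{lemma}

\begin{proof}
After intersecting $D$ with a large ball, we may assume that $D$ is bounded. Let $\chi$ be the characteristic function of $\{h>0\}$, which is lower semicontinuous on $\overline Q$. For a large constant $C$ we have $w\leq C\chi$ on $\partial_pQ$. By Proposition \ref{Pcom}, it suffices to show that $\chi$, and hence $C\chi$, is a supersolution in $Q$.

Let $\chi-\varphi$ have a local minimum at $z_0\in Q$. As usual, we may assume that it is strict and equal to zero. If $h(z_0)>0$, then $\chi$ is constant near $z_0$, and constants are solutions. If $h(z_0)=0$, take a small closed ball $B\subset Q$ centered at $z_0$, in which $h$ is a supersolution and $\varphi<0$ on $Z\setminus\{z_0\}$. Let $z_k$ minimize $kh-\varphi$ over $B$. Comparing with the value at $z_0$, we get
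\[
 0\leq kh(z_k)\leq\varphi(z_k).
\]
Every limit point $z$ of $(z_k)$ therefore satisfies $h(z)=0\leq\varphi(z)$, so $z_k\to z_0$. For large $k$ the point $z_k$ is interior to $B$, and homogeneity gives $\varphi_t+F^*(\nabla\varphi,\nabla^2\varphi)\geq0$ at $z_k$. Since $F^*$ is upper semicontinuous, the same holds at $z_0$.
\end{proof}

A first consequence is the familiar estimate by shrinking spheres.

\begin{cor} \label{Cball}
If $0\leq t_0<t_1<T$ and $p\in\Gamma_{t_1}$, then $\dist(p,\Gamma_{t_0})^2\leq2(n-1)(t_1-t_0)$. In particular, the zero set of $u$ is bounded on bounded time intervals.
\end{cor}

\begin{proof}
Let $0<R<\dist(p,\Gamma_{t_0})$ and $w=R^2-|x-p|^2-2(n-1)(t-t_0)$, so that $L[w]=0$. For $t\geq t_0$, $w$ is positive only in the ball $|x-p|<R$, which misses $\Gamma_{t_0}\supset\Sigma$. By \eqref{Efree}, Lemma \ref{Lmax} applies to $(u,w)$ in $(\R^n\setminus\Sigma)\times(t_0,b)$ with $t_1<b<T$. It gives $w(p,t_1)\leq0$.
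\end{proof}

\section{Consistency with the Dirichlet problem} \label{S3}

\begin{proof}[Proof of Theorem \ref{TD}]
\emph{Step 1: $\Gamma_t\subset U\cup\Sigma$.} Let $\rho\in C^2(\R^n)$ be a defining function of $U$: it is negative in $U$, positive outside $\overline U$, equal to $1$ outside a large ball, and $\nabla\rho\neq0$ on $\partial U$. Strict mean-convexity says that
\[
 L[\rho]=-|\nabla\rho|\operatorname{div}(\nabla\rho/|\nabla\rho|)<0\quad\text{on}\quad\partial U.
\]
By continuity, $\nabla\rho\neq0$ and $L[\rho]<0$ on the compact set $K=\{|\rho|\leq\delta\}$ for some $\delta\in(0,1)$.

Let $p\notin U\cup\Sigma$. Then $p\notin\Gamma_0$, so there is a smooth $\zeta:\R^n\to[0,1]$ with $\zeta(p)=1$ and $\zeta=0$ on $\Gamma_0$. Set
\[
 f=\rho+\varepsilon\zeta,\qquad w=\theta_\delta\circ f,
\]
with $\varepsilon\in(0,\delta)$ so small that $\nabla f\neq0$ and $L[f]<0$ on $K$. The factor $\theta_\delta'(f)$ vanishes outside $\{0<f<\delta\}\subset K$. By \eqref{Echain}, $w$ is a time-independent subsolution in all of $\R^n$. It vanishes on $\Gamma_0\supset\Sigma$, where $f=\rho\leq0$.

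By \eqref{Efree} and Corollary \ref{Cball}, Lemma \ref{Lmax} applies to $(u,w)$ in $(\R^n\setminus\Sigma)\times(0,b)$ for every $b<T$. Thus $w=0$ on $\Gamma_t$ for all $t<T$. Since $f(p)\geq\varepsilon$, we have $w(p)>0$, and so $p\notin\Gamma_t$.

\emph{Step 2: the two inclusions.} Let $Q=U\times(0,b)$ with $b<T$. Comparison with the constant $0$ gives $v\geq0$. By Step 1 and $\Gamma_0\cap\partial U=\Sigma$, the functions $u$ and $v$ have the same zeros on $\partial_pQ$, namely
\[
 (\Gamma_0\times\{0\})\cup(\Sigma\times[0,b]).
\]
Each of them is a subsolution in $Q$ and a supersolution near its zeros in $Q$. For $u$ the latter is \eqref{Efree}, since $U\cap\Sigma=\emptyset$. Lemma \ref{Lmax}, applied to $(u,v)$ and to $(v,u)$, shows that they have the same zeros in $Q$. Since $\Gamma_t\subset\overline U$ by Step 1 and $b$ is arbitrary, $\Gamma_t=\Gamma_t^U$ for $0\leq t<T$.
\end{proof}

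\section{Consistency with classical flows} \label{S4}

As in \cite{ES} and \cite{BGM}, we build barriers from the distance function and a factor $e^{-\lambda t}$. As in \cite{AS}, we square the distance. The square satisfies a \emph{linear} differential inequality, which only has to be checked almost everywhere. This avoids any study of tubes around $\Sigma$.

We use the following facts from \cite[Theorems 4.8 and 4.18]{F}. Suppose that each $x$ with $\dist(x,M)<r$ has a unique nearest point $\pi(x)$ in a closed set $M$. Then on $\{\dist(\cdot,M)<\delta\}$, where $\delta<r$, the map $\pi$ is Lipschitz with constant $r/(r-\delta)$, and $\frac12\dist(\cdot,M)^2$ has gradient $x-\pi(x)$. Moreover, the hypothesis is equivalent to
\[
 \dist(y'-y,\operatorname{Tan}(M,y))\leq|y'-y|^2/(2r)\quad\text{for all}\quad y,y'\in M,
\]
where $\operatorname{Tan}$ is the tangent cone. In particular, the principal curvatures satisfy $|\kappa_i|\leq1/r$ wherever $M$ is a $C^2$ hypersurface.

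By Taylor's formula, this criterion also shows that \eqref{ER} holds when the $M_t$ are images of a compact manifold with boundary under embeddings that are uniformly bi-Lipschitz and uniformly bounded in $C^2$.

In the setting of Theorem \ref{TS}, let $\delta=r/n$, $\lambda=4(n-1)/r^2$ and
\[
 \eta(x,t)=\tfrac12\dist(x,M_t)^2,\qquad N=\{(x,t)\mid 0<t<\tau,\ \dist(x,M_t)<\delta\}.
\]
The nearest point $\pi(x,t)\in M_t$ is continuous on $N$, by its uniqueness and the continuity of $M_t$. Hence $A=\{(x,t)\in N\mid\pi(x,t)\notin\Sigma\}$ is open.

\begin{lemma} \label{Leta}
The function $\eta$ is a supersolution in $A$. In the sense of distributions,
\begin{equation} \label{Elin}
 \eta_t-\Delta\eta+1\leq\lambda\eta\quad\text{and}\quad\nabla^2\eta\leq I\quad\text{in}\quad N.
\end{equation}
\end{lemma}

\begin{proof}
By interior parabolic regularity, the flow is smooth outside $\Sigma$ for $0<t<\tau$. Locally in $A$ we have $\eta=d^2/2$, where $d$ is a signed distance to $M_t$. Let $\kappa_i$ be the principal curvatures at $\pi(x,t)$ in the direction of increasing $d$. Since $|\kappa_id|\leq1/2$, the function $d$ is smooth. We have $d_t=-V=-\sum\kappa_i$ and $\Delta d=-\sum\kappa_i/(1-\kappa_id)$; see \cite[Lemma 14.17]{GT}. Therefore
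\begin{equation} \label{EA}
 \eta_t-\Delta\eta+1=d\,(d_t-\Delta d)=\sum_{i=1}^{n-1}\frac{\kappa_i^2d^2}{1-\kappa_id}\in[0,\lambda\eta]\quad\text{in}\quad A.
\end{equation}
From $\nabla\eta=d\nabla d$, $\nabla^2\eta=\nabla d\otimes\nabla d+d\nabla^2d$ and $\nabla^2d\,\nabla d=0$, we get $F^*(\nabla\eta,\nabla^2\eta)=1-\Delta\eta$, also where $d=0$. Thus $\eta$ is a supersolution in $A$.

The second inequality in \eqref{Elin} holds because $\eta-|x|^2/2$ is an infimum of affine functions of $x$. We turn to the first. In $A$ we have $|\eta_t|\leq\delta(n-1)/r\leq1$. On $E=N\setminus A$ we have $\eta=\dist(x,\Sigma)^2/2$, a value independent of $t$. So the continuous function $\eta$ is locally $1$-Lipschitz in $t$ on $N$, and $\eta_t=0$ a.e.\ on $E$. Also, $\nabla\eta=x-\pi$, and $\pi$ is Lipschitz in $x$ with constant $n/(n-1)$. The distributions $\eta_t$ and $\Delta\eta$ are therefore bounded functions. By \eqref{EA}, it remains to show that $\Delta\eta\geq1$ a.e.\ on $E$.

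Fix $t$, and let $P:\R^n\to\R^{n-1}$ omit one coordinate. The Lipschitz map $P\circ\pi(\cdot,t)$ sends the time slice of $E$ into the Lebesgue null set $P(\Sigma)$. By the coarea formula, its $(n-1)$-dimensional Jacobian vanishes a.e.\ on that slice. This holds for each $P$, so $\nabla\pi$ has rank at most $n-2$ a.e.\ on $E$. At such points
\[
 \Delta\eta=n-\tr\nabla\pi\geq n-(n-2)\frac n{n-1}>1. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{TS}]
Let $Q=(\R^n\setminus\Sigma)\times(0,\tau)$. The functions $u$ and $\eta$ have bounded zero sets in $\overline Q$, and these agree on $\partial_pQ$. The zeros of $\eta$ in $Q$ lie in $A$. Hence Lemma \ref{Lmax}, applied to $(\eta,u)$, gives $M_t\subset\Gamma_t$ for $t<\tau$.

For the converse, let $c=e^{-\lambda\tau}\delta^2/4$ and $w=\theta_c(e^{-\lambda t}\eta)$. The space-time mollifications $\eta^\varepsilon$ satisfy the linear inequalities \eqref{Elin} pointwise on any given compact subset of $N$, once $\varepsilon$ is small. There
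\[
 L[e^{-\lambda t}\eta^\varepsilon]\leq e^{-\lambda t}\left(\eta^\varepsilon_t-\Delta\eta^\varepsilon+1-\lambda\eta^\varepsilon\right)\leq0.
\]
By \eqref{Echain}, $w$ is a locally uniform limit of subsolutions in $N$, so it is a subsolution there \cite[Section 6]{CIL}. It is constant near every other point of $\R^n\times(0,\tau)$, since $e^{-\lambda t}\eta\geq2c$ at such a point. As $w$ has the same zeros as $\eta$, Lemma \ref{Lmax} applied to $(u,w)$ gives $\Gamma_t\subset M_t$ for $t<\tau$.

Finally, let $t\uparrow\tau$, so that $\Gamma_t=M_t\to M_\tau$. The continuity of $u$ gives $M_\tau\subset\Gamma_\tau$, and Corollary \ref{Cball} gives $\Gamma_\tau\subset M_\tau$.
\end{proof}

The following variant of Mercier's fattening example (see \cite[Remark 2.11]{BGM}) shows that \eqref{ER} cannot simply be omitted, even when $\Sigma$ is a submanifold of codimension two.

\begin{exam} \label{Etri}
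Let $D\subset\R^2$ be an open triangle with $0\in D$ and $\overline D\subset\{|x|<1\}$, and let $\Sigma$ be its set of vertices. The constant family $M_t=\partial D$, $0\leq t\leq1$, satisfies every hypothesis of Theorem \ref{TS} except \eqref{ER}. Suppose that $\Gamma_t=M_t$ for $0\leq t\leq1$. The function $h=(|x|^2+2t-1)^2$ satisfies $h_t+F^*(\nabla h,\nabla^2h)=0$ everywhere. Its zeros on the parabolic boundary of $D\times(0,1)$ lie in $\partial D\times[0,1]$, where $u=0$. Lemma \ref{Lmax} applied to $(h,u)$ gives $u(0,1/2)=0$, which contradicts $0\notin\partial D$.
\end{exam}

\section{A perspective on higher codimension} \label{S5}

In \cite[Subsection 5.3]{BGM} it is left open what replaces the setting of \cite{SZ} for flows of $m$-dimensional surfaces with $m<n-1$. Our proof suggests an answer. The level-set operator $F_m(p,X)$ of \cite{AS} is minus the sum of the $m$ smallest eigenvalues of the quadratic form $X$ restricted to $p^\perp$. It is homogeneous and is continuous for $p\neq0$. Both \eqref{Echain} and Proposition \ref{Pcom} hold for it, and so Section \ref{S2} carries over with $m$ in place of $n-1$.

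In Section \ref{S3}, the curvature of $\partial U$ enters only through the inequality $L[\rho]<0$ on $\partial U$. For $F_m$, this says that the sum of the $m$ smallest inward principal curvatures of $\partial U$ is positive. In such a domain, the conclusion of Theorem \ref{TD} therefore holds for every continuous solution $v$ of the corresponding Dirichlet problem. We do not address the existence of $v$.

\end{document}
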